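\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_\nu}
\newcommand{\iO}{\int_\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}

\title{Regularity beyond the energy scaling and strict separation\\ for the three-dimensional Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For the nonviscous Cahn--Hilliard system with a singular potential in three dimensions, the energy method bounds the order parameter in $W^{2,6}$ and the chemical potential in $L^6$. It has been an open question whether these global estimates can be improved, even for smooth data. We show that they can, for a class of potentials that includes the logarithmic and double obstacle ones. After any positive time, the order parameter is uniformly bounded in $W^{2,6.2}$ and in $C^{1,0.547}$, and the chemical potential belongs to $L^{80}(L^{7.45})$. The main difficulty is that the underlying energy estimate cannot be localized in space, because the chemical potential reacts instantly to distant changes. We overcome it by combining a superharmonic weight with a fractional derivative in logarithmic time. As a consequence, solutions separate instantaneously from the pure phases whenever the derivative of the potential blows up at least like a power $-p$ of the distance to them, with $p>0.2925$. This range passes the exponent $1/3$ that is critical for the energy estimates. Separation for the logarithmic potential is not proved here.
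\end{abstract}

\section{Introduction}

Let a binary mixture fill a bounded and connected domain $\Omega\subset\R^3$, whose boundary $\Gamma$ is smooth, and write $\dn$ for the outer normal derivative. We study the Cahn--Hilliard system
\begin{align}
&\dt y-\Delta\mu=0 &&\text{in }\Omega\times(0,\infty),\label{eq1}\\
&-\Delta y+\xi+f_2'(y)=\mu,\quad \xi\in\partial f_1(y) &&\text{in }\Omega\times(0,\infty),\label{eq2}\\
&\dn y=\dn\mu=0\ \text{ on }\Gamma\times(0,\infty), &&y(0)=y_0\ \text{ in }\Omega.\label{eq3}
\end{align}
The unknowns are the order parameter $y$, the chemical potential $\mu$, and the selection $\xi$. The double-well potential is $f=f_1+f_2$, where $f_2$ is regular and the convex part $f_1$ confines $y$ to $[-1,1]$. The examples we have in mind are the \emph{logarithmic}, the \emph{double obstacle} and the \emph{power-type} potentials, for which, respectively,
\begin{align}
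&f_1(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r),&&|r|\le1,\label{log}\\
&f_1(r)=0,&&|r|\le 1,\label{obs}\\
&f_1'(r)=r\,(1-r^2)^{-p},&&|r|<1,\quad p>0.\label{pow}
\end{align}

When $f_1'$ blows up at $\pm1$, the basic qualitative question is whether the following \emph{strict separation property} holds:

\medskip\noindent
{\bf (SP)}\quad For every $t_*>0$ there is $\delta>0$ such that $|y|\le1-\delta$ in $\overline\Omega\times[t_*,\infty)$.

\medskip\noindent
A condition of this kind, called (GB), underlies the optimal control theory of Colli, Gilardi and Sprekels \cite{CGS} for viscous fractional systems. To verify it, they freeze the time and read the second equation as an equation for $y$ whose datum is controlled by $\mu$. Separation then becomes a question about the integrability of $\mu$. We carry this idea over to the nonviscous system \eqref{eq1}--\eqref{eq3}, which is not treated in \cite{CGS} and in which the available bound for $\mu$ is too weak. We also use, as does their adjoint analysis, the elimination of one unknown by means of a negative power of the operator in the mass balance.

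The obstruction is best seen by counting dimensions. For positive times, the energy method gives
\begin{equation}\label{classical}
\mu,\ \xi\in L^\infty(L^6)\cap L^8(L^\infty),\qquad y\in L^\infty(W^{2,6})\subset L^\infty(C^{1,1/2}).
\end{equation}
Suppose that $1-y$ has size $r^\alpha$ and $\mu$ has size $r^{\alpha-2}$ on a cylinder of radius $r$ and duration $r^4$. A bound for $\mu$ in $L^s(L^q)$ then requires
\begin{equation}\label{scaling}
\alpha\ \ge\ 2-\frac3q-\frac4s .
\end{equation}
All the estimates \eqref{classical} correspond to $\alpha=3/2$. For the potential \eqref{pow}, such a concentration is compatible with \eqref{eq2} when $p\alpha\le2-\alpha$. Hence $p=1/3$ is the critical exponent of the energy method. Lasarzik, Rocca and Schimperna \cite[Rem.~4.1]{LRS} recently pointed out that, for the logarithmic potential in three dimensions, no improvement of the global estimates with exponent $6$ is known, even for $C^\infty$ data.

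We answer this question. Theorem~\ref{main} below states that, for all of \eqref{log}--\eqref{pow} and for positive times,
\begin{equation}\label{new}
y\in L^\infty(W^{2,6.2}),\qquad y\in L^\infty(C^{1,0.547}),\qquad \mu,\ \xi\in L^{80}(L^{7.45}).
\end{equation}
Each of these bounds lies strictly beyond the scaling $\alpha=3/2$. Theorem~\ref{sep} then gives {\bf (SP)} for every $p>181/619=0.2924\ldots$, a range containing the critical exponent and an interval of supercritical ones. Our results stop short of {\bf (SP)} for the logarithmic potential, which would call for an estimate with $\alpha=2$.

We now place these statements in the literature. Well-posedness and \eqref{classical} are classical; see \cite{BE,DD,KNP,MZ,AW} and the survey \cite{Wu}. In two dimensions, {\bf (SP)} holds for the logarithmic potential \cite{MZ,GGM,GGG} and for some weaker singularities \cite{GP}. For the nonlocal equation it is known in three dimensions as well \cite{Po,Gi}. For the local equation in three dimensions, separation holds for large times \cite{AW} and for almost every time (see, e.g., \cite{GKW}). Instantaneous separation has been obtained only for power-type singularities \cite{MZ,LP}. To our knowledge, the widest published range is $p>3/7$, due to Miranville and Zelik \cite{MZ}, and no estimate beyond the scaling $\alpha=3/2$ was available.

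The proof of \eqref{new} rests on a balance between a gain and a loss. We insert a weight that behaves like $|x-x_0|^{-a}$. The weighted Laplacian is no longer symmetric, but its numerical range lies in a sector of half-angle $\arcsin a$. The convexity of $f_1$ supplies a family of test functions in time, and we select one whose phase compensates for this angle. The price is a factor $(T-t)^{-\kappa}$ with $\kappa$ of order $a^2$. On a cylinder of radius $r$, we thus gain $r^a$ and lose $r^{-4\kappa}$, and the gain prevails for small $a$.

Several ingredients have a history of their own. Compensating a phase by a multiplier that preserves the positivity of a monotone nonlinearity is the method of Popov and of Zames and Falb \cite{ZF} in feedback stability. Conjugating an operator by a weight and using a positive supersolution to get a Hardy inequality are standard devices \cite{Da}. The half derivative in time of Lemma~\ref{time} is in the spirit of Savar\'e \cite{Sa}, and the $BV$ bound of Lemma~\ref{ell} is in that of Brezis and Kinderlehrer \cite{BK}.

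Section~\ref{aux} prepares the weights, the multiplier and some elliptic tools. Section~\ref{state} lists the assumptions and the properties of the solution that we need. The weighted estimate is proved in Section~\ref{key}, and the main results follow in Section~\ref{final}.

We put $H:=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $V:=H^1(\Omega)$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $\langle\cdot,\cdot\rangle$ is the pairing between $V^*$ and $V$.

\section{Weighted forms and auxiliary results}\label{aux}

Let $A:=I-\Delta$ with Neumann boundary conditions. It is an isomorphism from $V$ onto $V^*$, and from $D(A):=\{v\in H^2(\Omega):\dn v=0\}$ onto $H$. We fix parameters
\begin{equation}\label{par}
0<a\le\frac15,\qquad \kappa:=\frac58\,a^2,\qquad \lambda:=1-\kappa,\qquad \gamma:=\frac17 .
\end{equation}
In this section, $C$ depends only on $\Omega$, on $a$, and on the Lebesgue exponent under consideration.

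Given a set $E\subset\Omega$ of positive measure, we define
\begin{equation}\label{weight}
\varrho:=|E|^{-1}\chi_E,\qquad P:=1+A^{-1}\varrho,\qquad \phi:=P^a .
\end{equation}
Then $P\in C^1(\overline\Omega)$, $P\ge1$, $AP=1+\varrho$, and $\iO P=|\Omega|+1$. On the complexification of $V$, we consider the bounded sesquilinear form
\[
b(v,w):=\langle Av,\phi\overline w\rangle=\iO\bigl(\nabla v\cdot\nabla(\phi\overline w)+\phi\, v\overline w\bigr).
\]

\begin{lemma}\label{form}
With $C$ independent of $E$, we have for all $v\in V$ and $w\in W^{1,6}(\Omega)$ that
\begin{align}
&|E|^{-(2+a)/3}\int_E|v|^2\le C\re b(v,v),\label{coerc}\\
&|\im b(v,v)|\le\frac a{\sqrt{1-a^2}}\,\re b(v,v),\label{sector}\\
&|b(v,w)|\le C\,\|v\|_V\|w\|_{W^{1,6}(\Omega)}.\label{bound}
\end{align}
\end{lemma}

\begin{proof}
Put $F:=P^{a/2}v$, $z:=|F|$ and $\mathbf h:=\nabla P/(2P)$. We have
\[
\nabla v=P^{-a/2}(\nabla F-a\mathbf hF),\qquad
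\nabla(\phi\overline v)=P^{a/2}(\nabla\overline F+a\mathbf h\overline F),
\]
and therefore
\begin{equation}\label{bvv}
b(v,v)=\iO\bigl(|\nabla F|^2-a^2|\mathbf h|^2z^2+z^2\bigr)+2ia\iO\mathbf h\cdot\im(\overline F\nabla F).
\end{equation}
Testing $AP=1+\varrho$ by $z^2/P$ and using Young's inequality gives
\[
\iO\frac{\varrho z^2}P\le\iO\bigl(4z\,\mathbf h\cdot\nabla z-4|\mathbf h|^2z^2+z^2\bigr)
\le\iO\bigl(2|\nabla z|^2-2|\mathbf h|^2z^2+z^2\bigr).
\]
Set $S_1:=\iO|\mathbf h|^2z^2$ and $S_2:=\iO(|\nabla F|^2-|\nabla z|^2)\ge0$. Then \eqref{bvv} yields
\begin{equation}\label{reb}
\re b(v,v)\ge(1-a^2)S_1+S_2+\frac12\iO\varrho P^{a-1}|v|^2 .
\end{equation}
Since $|\im(\overline F\nabla F)|^2=z^2(|\nabla F|^2-|\nabla z|^2)$, we also have
\[
|\im b(v,v)|\le2a\sqrt{S_1S_2}\le\frac a{\sqrt{1-a^2}}\bigl((1-a^2)S_1+S_2\bigr).
\]
This proves \eqref{sector}. By Agmon's inequality and the embedding $L^{6/5}(\Omega)\subset V^*$,
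\[
\|P\|_\infty\le1+C\|\varrho\|_{6/5}^{1/2}\|\varrho\|^{1/2}\le C|E|^{-1/3},
\]
so that \eqref{coerc} follows from \eqref{reb}. Finally, we test $AP=1+\varrho$ by $P^{2a-1}$ and find that
\[
(1-2a)\iO P^{2a-2}|\nabla P|^2\le\iO P^{2a}\le|\Omega|+1 .
\]
Hence $\|\phi\|_V\le C$, and $\|\phi w\|_V\le C\|w\|_{W^{1,6}(\Omega)}$. This implies \eqref{bound}.
\end{proof}

As $\arcsin a\le1.007\,a$ for $a\le1/5$, inequality \eqref{sector} shows that
\begin{equation}\label{argb}
|\arg b(v,v)|\le1.007\,a\qquad\text{whenever }b(v,v)\ne0 .
\end{equation}

Next comes the multiplier in time. With $c_\gamma:=\int_0^\infty j^{-\gamma}e^{-j}\,dj$, let
\[
k(j):=c_\gamma^{-1}\bigl(\lambda j^{-\gamma}+\gamma j^{-1-\gamma}\bigr),\qquad j>0 .
\]
This function decreases to zero. For $\re\zeta>0$, the integrals over $(0,\infty)$ of $j^{-\gamma}e^{-\zeta j}$ and of $\gamma j^{-1-\gamma}(1-e^{-\zeta j})$ equal $c_\gamma\zeta^{\gamma-1}$ and $c_\gamma\zeta^\gamma$, respectively. Thus
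\begin{equation}\label{Psi}
\Psi(\zeta):=\int_0^\infty k(j)\bigl(e^{-\lambda j}-e^{-\zeta j}\bigr)\,dj=(\zeta-\lambda)\,\zeta^{\gamma-1}.
\end{equation}
For $\omega\in\R$, we set
\[
\zeta_1:=1-\frac\kappa2+i\omega,\qquad\zeta_2:=\frac\lambda2+i\omega,\qquad
\Psi_1(\omega):=\Psi(\zeta_1),\qquad\Psi_2(\omega):=-\overline{\zeta_2\Psi(\zeta_2)} .
\]
Since $|e^{-\lambda j}-e^{-\zeta_nj}|\le Ce^{-j/4}\min\{1,(1+|\omega|)j\}$, we have
\begin{equation}\label{abs}
\int_0^\infty k(j)\,\bigl|e^{-\lambda j}-e^{-\zeta_nj}\bigr|\,dj\le C(1+|\omega|)^\gamma,\qquad n=1,2 .
\end{equation}

\begin{lemma}\label{mult}
For every $\omega\in\R$, it holds that $|\Psi_1(\omega)|\ge\kappa/4$ and
\[
|\arg\Psi_n(\omega)|\le\frac\pi2-1.01\,a,\qquad n=1,2 .
\]
\end{lemma}

\begin{proof}
As $\lambda-\zeta_2=\overline{\zeta_2}$, we have $\Psi_2=\zeta_2\,\overline{\zeta_2}^{\,\gamma}$. Hence $|\arg\Psi_2|\le\frac\pi2-\frac\pi{14}$, and $\frac\pi{14}>1.01\,a$.

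Next, $\Psi_1=(\frac\kappa2+i\omega)\zeta_1^{\gamma-1}$, whence $|\Psi_1|\ge\frac\kappa2|\zeta_1|^\gamma\ge\frac\kappa4$. By symmetry, it remains to bound the argument for $\omega>0$. In that case,
\[
\arg(\tfrac\kappa2+i\omega)\ge\arg\zeta_1\ge\arctan\omega .
\]
It follows that $\arg\Psi_1\ge0$ and that
\[
\frac\pi2-\arg\Psi_1\ \ge\ \arctan\frac\kappa{2\omega}+\frac67\arctan\omega=:\theta .
\]
We use that $\arctan x\ge\frac{47}{48}x$ on $[0,\frac14]$. If one of $\omega$ and $\kappa/(2\omega)$ exceeds $\frac14$, then $\theta\ge\frac67\cdot\frac{47}{192}>0.209>1.01\,a$. Otherwise,
\[
\theta\ge\frac{47}{48}\Bigl(\frac\kappa{2\omega}+\frac{6\omega}7\Bigr)\ge\frac{47}{48}\sqrt{\frac{12\kappa}7}=\frac{47}{48}\sqrt{\frac{15}{14}}\;a>1.01\,a .\qedhere
\]
\end{proof}

Combining Lemma~\ref{mult} with \eqref{argb}, we obtain, for all $v$ and $\omega$,
\begin{equation}\label{pos}
\re\bigl(\Psi_1(\omega)\,b(v,v)\bigr)\ge\frac\kappa4\sin(0.003\,a)\,\re b(v,v),\qquad
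\re\bigl(\Psi_2(\omega)\,b(v,v)\bigr)\ge0 .
\end{equation}

The next lemma is used to read \eqref{eq2} at a frozen time.

\begin{lemma}\label{ell}
Let $\beta$ be a maximal monotone graph in $\R\times\R$ with $0\in\beta(0)$. Suppose that $y\in D(A)$ and $\xi\in H$ satisfy $\xi\in\beta(y)$ almost everywhere, and that $Ay+\xi=F\in V$. Then, for $2\le q<\infty$,
\[
\|\xi\|_q+\|y\|_{W^{2,q}(\Omega)}\le C\|F\|_q,\qquad\|\xi\|_{BV(\Omega)}\le C\|F\|_V .
\]
\end{lemma}

\begin{proof}
Approximate $\beta$ by smooth, nondecreasing and Lipschitz functions that vanish at $0$. The corresponding pairs converge to $(y,\xi)$ weakly in $H^2(\Omega)\times H$. It therefore suffices to treat such a function $\beta$, in which case $y\in H^3(\Omega)$. Testing by $|\xi|^{q-2}\xi$ gives $\|\xi\|_q\le\|F\|_q$, and elliptic regularity completes the first estimate.

For the second one, we multiply the gradient of the equation by $\nabla y/R$, where $R:=(\varepsilon^2+|\nabla y|^2)^{1/2}$. The Neumann condition implies that $\dn|\nabla y|^2\le C|\nabla y|^2$ on $\Gamma$. Thus
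\[
-\iO\nabla\Delta y\cdot\frac{\nabla y}R
=\iO\Bigl(\frac{|D^2y|^2}R-\frac{|D^2y\,\nabla y|^2}{R^3}\Bigr)-\int_\Gamma\frac{\dn|\nabla y|^2}{2R}
\ge-C\int_\Gamma|\nabla y| .
\]
Letting $\varepsilon\to0$, we obtain $\|\nabla\xi\|_1=\iO\beta'(y)|\nabla y|\le\|\nabla F\|_1+C\|y\|_{H^2(\Omega)}$.
\end{proof}

We close with two interpolation inequalities.

\begin{lemma}\label{interp}
Let $w\in D(A)$, $0<\varepsilon\le1$, and $2\le q<\infty$.

\noindent{\rm(i)} If $w=\Delta\Theta$ with $\Theta\in D(A)$, then $\|w\|_q\le2\varepsilon^{-1}\|\Theta\|_q+\varepsilon\|\Delta w\|_q$.

\noindent{\rm(ii)} It holds that $\|\Delta w\|_1\le C\bigl(\varepsilon\|\Delta w\|_{BV(\Omega)}+\varepsilon^{-1}\|\nabla w\|\bigr)$.
\end{lemma}

\begin{proof}
The Neumann resolvent $J:=(I-\varepsilon\Delta)^{-1}$ is a contraction in $L^q(\Omega)$. Moreover, $w=\varepsilon^{-1}(J\Theta-\Theta)-\varepsilon J\Delta w$. This gives (i).

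As for (ii), let $g:=\Delta w$. By the trace inequality in $BV$, the integral of $|g|$ over the $\varepsilon$-neighborhood of $\Gamma$ is at most $C\varepsilon\|g\|_{BV(\Omega)}$. On the rest of $\Omega$, let $g_\varepsilon$ be the mollification of $g$ at scale $\varepsilon$. There, the $L^1$ norms of $g-g_\varepsilon$ and of $g_\varepsilon$ are at most $C\varepsilon\|g\|_{BV(\Omega)}$ and $C\varepsilon^{-1}\|\nabla w\|_1$, respectively.
\end{proof}

\section{Assumptions and the state system}\label{state}

From now on, the data are subject to the following conditions.

\medskip\noindent
{\bf (A1)}\quad $f_1:\R\to[0,+\infty]$ is convex and lower semicontinuous, with $f_1(0)=0$. It is of class $C^1$ in $(-1,1)$ and equals $+\infty$ outside $[-1,1]$.

\medskip\noindent
{\bf (A2)}\quad $f_2\in C^1(\R)$, and $f_2'$ has a finite Lipschitz constant $L$.

\medskip\noindent
{\bf (A3)}\quad $y_0\in V$, $f_1(y_0)\in L^1(\Omega)$, and the mean value $m_0$ of $y_0$ lies in $(-1,1)$.

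\medskip\noindent
All of \eqref{log}--\eqref{pow} satisfy {\bf (A1)}. We fix an arbitrary $t_*\in(0,1]$. In what follows, the constants $C$ and $K_i$ may depend on $\Omega$, $f$, $m_0$, $t_*$, on an upper bound for $\|y_0\|_V+\|f_1(y_0)\|_1$, and on the exponents involved. They do not depend on time or on the set $E$ in \eqref{weight}. Since $t_*$ is arbitrary, each result may also be applied with a fixed fraction of $t_*$ in its place.

We start from the classical theory; see \cite{BE,DD,KNP,MZ,AW}.

\begin{theorem}\label{known}
Under {\bf (A1)}--{\bf (A3)}, system \eqref{eq1}--\eqref{eq3} has a unique weak solution such that, for every $T>0$,
\[
y\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;D(A)),\quad\mu\in L^2(0,T;V),\quad\xi\in L^2(0,T;H).
\]
It satisfies $|y|\le1$ and
\begin{equation}\label{energy}
\|\mu\|_{L^\infty(t_*,\infty;V)}+\sup_{t\ge t_*}\|\dt y\|_{L^2(t,t+1;V)}\le K_1 .
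\end{equation}
\end{theorem}

Equation \eqref{eq2} reads $Ay+\xi=\mu+y-f_2'(y)$. Hence Lemma~\ref{ell} and \eqref{energy} give
\begin{equation}\label{frozen}
\|y(t)\|_{W^{2,6}(\Omega)}+\|\xi(t)\|_6+\|\Delta y(t)\|_{BV(\Omega)}\le C\qquad\text{for a.e. }t\ge t_* .
\end{equation}

Apart from these bounds, the nonlinearity enters the weighted estimate only through one inequality. Let $\phi\in C^0(\overline\Omega)$ be positive. The chain rule for convex functionals \cite[Lem.~3.3]{Br} shows that, for almost every $t_1>0$ and every $t_2>t_1$,
\begin{align}
&\int_{t_1}^{t_2}\bigl(\xi(t)-\xi(t_1),\phi\,\dt y(t)\bigr)\,dt\nonumber\\
&\quad=\iO\phi\,\Bigl(f_1(y(t_2))-f_1(y(t_1))-\xi(t_1)\bigl(y(t_2)-y(t_1)\bigr)\Bigr)\ \ge\ 0 .\label{convex}
\end{align}
The choice $\phi=1$ yields half a time derivative for $\nabla\mu$.

\begin{lemma}\label{time}
For all $t_0\ge t_*$ and $h\in(0,1]$, it holds that
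\[
\int_{t_0}^{t_0+1}\!\!\int_0^h\|\nabla(\mu(t+j)-\mu(t))\|^2\,dj\,dt\le K_2\,h^2 .
\]
\end{lemma}

\begin{proof}
We apply \eqref{convex} on $(t,t+h)$ with $\phi=1$ and substitute $\xi=\mu+\Delta y-f_2'(y)$. With $d:=y(t+h)-y(t)$, equation \eqref{eq1} and {\bf (A2)} give
\[
\int_0^h\bigl(\nabla(\mu(t+j)-\mu(t)),\nabla\mu(t+j)\bigr)\,dj+\frac12\|\nabla d\|^2\le\frac L2\|d\|^2 .
\]
Since $d=\Delta\int_t^{t+h}\mu$, we have $\|d\|^2\le K_1h\|\nabla d\|$. Setting $e(t):=\|\nabla\mu(t)\|^2$, we infer that
\[
\int_0^h\|\nabla(\mu(t+j)-\mu(t))\|^2\,dj\le\int_0^h\bigl(e(t)-e(t+j)\bigr)\,dj+Ch^2 .
\]
We integrate with respect to $t$ and note that $\int_{t_0}^{t_0+1}(e(t)-e(t+j))\,dt\le K_1^2\,j$.
\end{proof}

\section{A weighted estimate for the chemical potential}\label{key}

By \eqref{energy} and H\"older's inequality, $\int_E|\mu(t)|^2\le C|E|^{2/3}$. In this section we raise the exponent $2/3$, at the cost of averaging in time. We put $h_0:=t_*/4$.

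\begin{theorem}\label{weighted}
Assume {\bf (A1)}--{\bf (A3)} and \eqref{par}. Then, for every $T\ge t_*$ and every measurable set $E\subset\Omega$,
\begin{equation}\label{keyest}
\int_{T-h_0}^T(T-t)^{\kappa-1}\int_E|\mu(x,t)|^2\,dx\,dt\le K_3\,|E|^{(2+a)/3}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $|E|>0$. Let $\phi$ and $b$ be as in Section~\ref{aux}. The argument has five steps.

\step{Step 1. Reformulation}
We introduce
\[
m:=-A^{-1}\dt y=\mu-A^{-1}\mu,\qquad g:=A^{-1}\mu+y-f_2'(y).
\]
Then the state system gives
\begin{equation}\label{reform}
\dt y=-Am,\qquad\xi=m-Ay+g .
\end{equation}
By \eqref{energy}, there is a time $t_0\in(T-2h_0,T-h_0)$ at which \eqref{eq1}--\eqref{eq2} hold and $\|\mu(t_0)\|_{H^2(\Omega)}\le C$. For $t<t_0$, we redefine
\[
y(t):=y(t_0),\quad\xi(t):=\xi(t_0),\quad m(t):=0,\quad g(t):=g_0:=\mu(t_0)+y(t_0)-f_2'(y(t_0)).
\]
Now \eqref{reform} and \eqref{convex} are valid on all of $(-\infty,T)$. Moreover, by \eqref{energy} and \eqref{frozen},
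\begin{equation}\label{mg}
\|m(t)\|_V+\|g(t)\|_{W^{1,6}(\Omega)}\le C\qquad\text{for a.e. }t<T .
\end{equation}

We pass to the logarithmic time $\sigma\in\R$, defined by $t=T-e^{-\sigma}$, and set
\begin{gather*}
X(\sigma):=\xi(t),\qquad M(\sigma):=m(t),\qquad Y(\sigma):=y(t)-y(T),\\
U(\sigma):=e^{-\kappa\sigma/2}M(\sigma),\qquad G(\sigma):=e^{-\kappa\sigma/2}(g(t)-g_0),\qquad Z(\sigma):=e^{\lambda\sigma/2}Y(\sigma).
\end{gather*}
Observe that $Y'=-e^{-\sigma}AM$. Since $T-t_0\le1/2$, the functions $M$, $U$ and $G$ vanish for $\sigma<\ln2$. Thus \eqref{mg} implies that
\begin{equation}\label{UG}
\|U\|_{L^2(\R;V)}+\|G\|_{L^2(\R;W^{1,6}(\Omega))}\le C .
\end{equation}
From \eqref{energy} we also get $\|Y(\sigma)\|_V\le C\min\{1,e^{-\sigma/2}\}$ and
\[
\int_\R e^{\lambda\sigma}\|Y'\|_V^2\,d\sigma=\int_{t_0}^T(T-t)^\kappa\|\dt y\|_V^2\,dt<\infty .
\]
As $0<\lambda<1$, we conclude that $Z\in H^1(\R;V)$.

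\step{Step 2. An unweighted estimate}
For $t,t'>t_0$, we have $\|m(t)-m(t')\|_V\le\|\nabla(\mu(t)-\mu(t'))\|$. The pairs with $t<t_0<t'<t+h$ form a set of measure $h^2/2$. Therefore, Lemma~\ref{time} and \eqref{mg} yield
\[
\iint_{t<t'<T,\ t'-t<h}\|m(t')-m(t)\|_V^2\,dt\,dt'\le Ch^2\qquad\text{for }0<h\le1 .
\]
Let $0<\ell\le1/2$ and let $n\ge0$ be an integer. We use the above with $h=e^{-n}\ell$ and change variables. The Jacobian is at most $Ce^{2n}$, so
\[
\int_0^\ell\!\!\int_n^{n+1}\|M(\sigma+j)-M(\sigma)\|_V^2\,d\sigma\,dj\le C\ell^2 .
\]
The integrand vanishes for $\sigma<0$. We multiply by $e^{-\kappa n}$, sum over $n$, and recall \eqref{UG}, obtaining
\[
\int_0^\ell\|U(\cdot+j)-U\|_{L^2(\R;V)}^2\,dj\le C\ell^2 .
\]
Since $\gamma<1/2$, the Cauchy--Schwarz inequality on dyadic intervals gives
\begin{equation}\label{besov}
\int_0^\infty j^{-1-\gamma}\|U(\cdot+j)-U\|_{L^2(\R;V)}\,dj\le C .
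\end{equation}
The norm under the integral is bounded, so \eqref{besov} also holds with its square. Hence $U\in H^{\gamma/2}(\R;V)$. Furthermore, define
\[
D_jU(\sigma):=e^{-\lambda j}U(\sigma)-e^{-(1-\kappa/2)j}U(\sigma+j).
\]
Then \eqref{UG} and \eqref{besov} imply that
\begin{equation}\label{Dj}
\int_0^\infty k(j)\,\|D_jU\|_{L^2(\R;V)}\,dj\le C .
\end{equation}

\step{Step 3. The convexity inequality}
In the new variable, \eqref{convex} states that
\begin{equation}\label{convlog}
\int_0^\ell\bigl(X(\sigma+j)-X(\sigma),\phi\,Y'(\sigma+j)\bigr)\,dj\ge0
\qquad\text{for a.e. }\sigma\text{ and all }\ell>0 .
\end{equation}
We multiply by $e^{\lambda\sigma}$, integrate over $\R$, and insert $\xi=m-Ay+g$. This produces three terms. By the Cauchy--Schwarz inequality and Step~1, each of them is absolutely integrable over $\R\times(0,\ell)$. We arrive at
\begin{equation}\label{Iell}
\int_0^\ell\bigl(I_1(j)+I_2(j)+I_3(j)\bigr)\,dj\ge0\qquad\text{for all }\ell>0,
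\end{equation}
where the three terms are computed as follows. Since $Y'=-e^{-\sigma}AM$ and $\lambda-1=-\kappa$, the contribution of $m$ is
\[
I_1(j)=-\int_\R e^{-\kappa\sigma-j}\,b\bigl(M(\sigma+j),M(\sigma+j)-M(\sigma)\bigr)\,d\sigma
=-\int_\R b(D_jU,U)\,d\sigma .
\]
Here we replaced $\sigma+j$ by $\sigma$ in the first part of the integral. In the same way, the contributions of $-Ay$ and of $g$ are
\begin{align*}
I_2(j)&=-\int_\R e^{\lambda\sigma}\,b\bigl(Y(\sigma),\,e^{-\lambda j}Y'(\sigma)-Y'(\sigma+j)\bigr)\,d\sigma,\\
I_3(j)&=-\int_\R b(D_jU,G)\,d\sigma .
\end{align*}

\step{Step 4. Fourier transform}
Let $\widehat v(\omega):=(2\pi)^{-1/2}\int_\R e^{i\omega\sigma}v(\sigma)\,d\sigma$. The transform of $D_jU$ is $(e^{-\lambda j}-e^{-\zeta_1j})\widehat U$. The transform of
\[
e^{\lambda\sigma/2}Y'(\sigma+j)=e^{-\lambda j/2}\bigl(Z'-\tfrac\lambda2Z\bigr)(\sigma+j)
\]
is $-\zeta_2e^{-\zeta_2j}\widehat Z$. By Plancherel's theorem,
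\begin{align*}
I_1(j)&=-\int_\R\bigl(e^{-\lambda j}-e^{-\zeta_1j}\bigr)\,b(\widehat U,\widehat U)\,d\omega,\\
I_2(j)&=\int_\R\overline{\zeta_2\bigl(e^{-\lambda j}-e^{-\zeta_2j}\bigr)}\;b(\widehat Z,\widehat Z)\,d\omega .
\end{align*}
Recall that $U\in H^{\gamma/2}(\R;V)$ and $Z\in H^1(\R;V)$. Owing to \eqref{abs}, both integrands, multiplied by $k(j)$, are absolutely integrable with respect to $(j,\omega)$. Hence \eqref{Psi} gives
\[
\int_0^\infty k\,I_1\,dj=-\int_\R\Psi_1\,b(\widehat U,\widehat U)\,d\omega,\qquad
\int_0^\infty k\,I_2\,dj=-\int_\R\Psi_2\,b(\widehat Z,\widehat Z)\,d\omega .
\]
The norm of $b$, which depends on $E$, was used only to justify these identities. For the last term, \eqref{bound}, \eqref{UG} and \eqref{Dj} provide the uniform bound
\[
\int_0^\infty k\,|I_3|\,dj\le C .
\]

\step{Step 5. Conclusion}
We have $k(j)=\int_j^\infty(-k'(\ell))\,d\ell$ with $-k'>0$. Multiplying \eqref{Iell} by $-k'(\ell)$ and integrating, we thus obtain $\int_0^\infty k\,(I_1+I_2+I_3)\,dj\ge0$. By Step~4, this means that
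\[
\int_\R\re\bigl(\Psi_1\,b(\widehat U,\widehat U)\bigr)\,d\omega+\int_\R\re\bigl(\Psi_2\,b(\widehat Z,\widehat Z)\bigr)\,d\omega\le C .
\]
We apply \eqref{pos} and Plancherel's theorem once more, and find that
\[
\int_{t_0}^T(T-t)^{\kappa-1}\,b(m(t),m(t))\,dt=\int_\R b(U,U)\,d\sigma\le C .
\]
By \eqref{coerc}, inequality \eqref{keyest} holds with $m$ in place of $\mu$. The difference $\mu-m=A^{-1}\mu$ is bounded in $L^\infty(\Omega)$, and $|E|\le C|E|^{(2+a)/3}$. Hence \eqref{keyest} follows.
\end{proof}

We now turn \eqref{keyest} into a bound in Lebesgue spaces. For $h\le h_0$, the backward average of a function $v$ of time is denoted by $v_h(t):=h^{-1}\int_{t-h}^tv$. We also put $h_n:=2^{-n}h_0$.

\begin{corollary}\label{lebesgue}
Assume {\bf (A1)}--{\bf (A3)} and \eqref{par}, and define $s$ and $q$ by
\[
s=\frac2\kappa,\qquad\frac6q=1-a(1-\kappa).
\]
Then, for every $t\ge t_*$,
\[
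\|\mu\|_{L^s(t,t+1;L^q(\Omega))}+\|\xi\|_{L^s(t,t+1;L^q(\Omega))}+\|y\|_{L^s(t,t+1;W^{2,q}(\Omega))}\le K_4 .
\]
\end{corollary}

\begin{proof}
By Jensen's inequality and \eqref{keyest}, we have $\int_E|\mu_h(T)|^2\le K_3h^{-\kappa}|E|^{(2+a)/3}$ for $T\ge t_*$. Choosing for $E$ the superlevel sets of $|\mu_h(T)|$, we obtain the weak-type bound
\begin{equation}\label{weak}
\|\mu_h(T)\|_{L^{q_a,\infty}(\Omega)}\le Ch^{-\kappa/2},\qquad q_a:=\frac6{1-a}.
\end{equation}
The mean value of $\mu$ is bounded. It is therefore enough to estimate $v:=\mu-|\Omega|^{-1}\iO\mu$, whose averages also satisfy \eqref{weak}. Lemma~\ref{time} and the Poincar\'e--Sobolev inequality give
\[
\|v-v_h\|_{L^2(t,t+1;L^6(\Omega))}\le Ch^{1/2}.
\]
Since $1/q=\kappa/6+(1-\kappa)/q_a$, we have $\|w\|_q\le C\|w\|_6^{\kappa}\|w\|_{L^{q_a,\infty}(\Omega)}^{1-\kappa}$. It follows that
\[
\|v_{h_{n+1}}-v_{h_n}\|_{L^s(t,t+1;L^q(\Omega))}\le C\,h_n^{\kappa/2}\,h_n^{-(1-\kappa)\kappa/2}=C\,h_n^{\kappa^2/2}.
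\]
These bounds are summable, and $v_{h_0}$ is controlled by \eqref{weak}. This proves the estimate for $\mu$. The other two follow by applying Lemma~\ref{ell} at almost every time.
\end{proof}

\section{Improved regularity and strict separation}\label{final}

We come to the main results. The choice $a=1/5$ in Corollary~\ref{lebesgue} gives $\kappa=1/40$, $s=80$, and the exponents
\begin{equation}\label{expo}
q_0:=\frac{1200}{161}=7.453\ldots,\qquad\alpha_0:=2-\frac3{q_0}-\frac4{80}=1.5475 .
\end{equation}

\begin{theorem}\label{main}
Assume {\bf (A1)}--{\bf (A3)}, and let $t_*\in(0,1]$ and $1<\alpha<\alpha_0$. There is a constant $K_5$ such that, for all $t,t'\ge t_*$,
\begin{align}
&\|\mu\|_{L^{80}(t,t+1;L^{q_0}(\Omega))}+\|\xi\|_{L^{80}(t,t+1;L^{q_0}(\Omega))}\le K_5,\label{m1}\\
&\|y(t)\|_{C^{1,\alpha-1}(\overline\Omega)}\le K_5,\qquad\|y(t)-y(t')\|_\infty\le K_5\,|t-t'|^{\alpha_0/4},\label{m2}\\
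&\|y(t)\|_{W^{2,6.2}(\Omega)}\le K_5 .\label{m3}
\end{align}
\end{theorem}

\begin{proof}
Estimate \eqref{m1} is contained in Corollary~\ref{lebesgue}. For the others, let $(s,q)$ be any pair provided by that corollary.

\step{Step 1. Differences of time averages}
Let $t\ge t_*$ and $h\le h_0$. Let $w$ be the difference of the averages of $y$ over two subintervals of $[t-2h,t]$, each of length at least $h/2$. Corollary~\ref{lebesgue}, \eqref{energy} and \eqref{frozen} yield
\begin{equation}\label{w1}
\|w\|_{W^{2,q}(\Omega)}\le Ch^{-1/s},\qquad\|w\|_V\le Ch^{1/2},\qquad\|\Delta w\|_{BV(\Omega)}\le C .
\end{equation}
By \eqref{eq1}, we can write $w=\Delta\Theta$, where $\Theta\in D(A)$ and
\[
\|\Theta\|_q\le\int_{t-2h}^t\|\mu\|_q\le Ch^{1-1/s}.
\]
We apply Lemma~\ref{interp}, with $\varepsilon=h^{1/2}$ in (i) and $\varepsilon=h^{1/4}$ in (ii), and find that
\begin{equation}\label{w2}
\|w\|_q\le Ch^{1/2-1/s},\qquad\|\Delta w\|_1\le Ch^{1/4}.
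\end{equation}
These bounds apply to each term of the series
\begin{equation}\label{series}
y(t)=y_h(t)+\sum_{n\ge0}\bigl(y_{2^{-n-1}h}(t)-y_{2^{-n}h}(t)\bigr),
\end{equation}
which converges in $V$. Note also that $\|y_{h_0}(t)\|_{W^{2,q}(\Omega)}\le C$.

\step{Step 2. H\"older estimates}
Take $(s,q)=(80,q_0)$. The Gagliardo--Nirenberg inequalities, together with \eqref{w1} and \eqref{w2}, give
\[
\|w\|_\infty\le Ch^{\alpha_0/4},\qquad\|w\|_{C^{1,\alpha-1}(\overline\Omega)}\le Ch^{(\alpha_0-\alpha)/4}.
\]
Summing in \eqref{series} with $h=h_0$ proves the first bound in \eqref{m2}. For general $h\le h_0$, we obtain $\|y(t)-y_h(t)\|_\infty\le Ch^{\alpha_0/4}$. If $h=t-t'\in(0,h_0]$, then Step~1 also applies to $w=y_h(t)-y_h(t')$, and the second bound follows. For $t-t'>h_0$, it is a consequence of $|y|\le1$.

\step{Step 3. Second derivatives}
We now take $a=1/10$, so that $s=320$ and $6/q=0.900625$. Define $q_1$ by
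\[
\frac1{q_1}=\frac1{80}+\frac{79}{80}\cdot\frac1q=0.1607\ldots<\frac1{6.2}.
\]
By H\"older's inequality, \eqref{w1} and \eqref{w2},
\[
\|\Delta w\|_{q_1}\le\|\Delta w\|_1^{1/80}\|\Delta w\|_q^{79/80}
\le C\,h^{\frac1{320}-\frac{79}{80}\cdot\frac1{320}}=C\,h^{1/25600}.
\]
Summation in \eqref{series} bounds $\Delta y(t)$ in $L^{q_1}(\Omega)$. Elliptic regularity for the Neumann problem then gives \eqref{m3}.
\end{proof}

For the separation property, we need a lower bound on the singularity of the potential.

\medskip\noindent
{\bf (A4)}\quad There are $c_0>0$, $\delta_0\in(0,1)$ and $p>p_0:=(2-\alpha_0)/\alpha_0=181/619$ such that
\[
|f_1'(r)|\ge c_0(1-|r|)^{-p}\qquad\text{whenever }1-\delta_0\le|r|<1 .
\]

\begin{theorem}\label{sep}
Assume {\bf (A1)}--{\bf (A4)}. Then {\bf (SP)} holds. More precisely, for every $t_*\in(0,1]$ there is $\delta>0$ such that
\[
|y(x,t)|\le1-\delta\qquad\text{for all }x\in\overline\Omega\text{ and }t\ge t_* .
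\]
The number $\delta$ depends only on $\Omega$, $f$, $m_0$, $t_*$ and an upper bound for $\|y_0\|_V+\|f_1(y_0)\|_1$.
\end{theorem}

\begin{proof}
Choose $\alpha\in(1,\alpha_0)$ such that $\eta:=p\alpha-(2-\alpha_0)>0$. Let $t_1\ge t_*$, and let $x_1$ be a maximum point of $y(\cdot,t_1)$ in $\overline\Omega$. Then $\nabla y(x_1,t_1)=0$. This is true also when $x_1\in\Gamma$, thanks to the boundary condition.

Suppose that $1-y(x_1,t_1)\le r^\alpha$ for some $r\in(0,1]$. By \eqref{m2},
\[
1-y\le Cr^\alpha\qquad\text{in }Q_r:=(B_r(x_1)\cap\Omega)\times(t_1,t_1+r^4).
\]
Fix $r_0\in(0,1]$ such that $Cr_0^\alpha\le\delta_0$, and assume that $r\le r_0$. By {\bf (A4)}, the set $\partial f_1(1)$ is empty, so that $y<1$ almost everywhere. Hence $\xi=f_1'(y)\ge C^{-1}r^{-p\alpha}$ almost everywhere in $Q_r$. Since $|B_r(x_1)\cap\Omega|\ge C^{-1}r^3$, estimate \eqref{m1} gives
\[
K_5\ge C^{-1}\,r^{-p\alpha+3/q_0+4/80}=C^{-1}r^{-\eta}.
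\]
This is impossible for $r=r_1$, where $r_1\in(0,r_0]$ is small enough and independent of $t_1$. We conclude that $y(\cdot,t_1)\le1-r_1^\alpha$. The lower bound is obtained in the same way at a minimum point.
\end{proof}

\begin{remark}
Theorem~\ref{sep} applies to \eqref{pow} for every $p\ge0.293$, in particular for $p=1/3$ and $p=3/10$. In these cases, $f_1'(y)$ is bounded for $t\ge t_*$. This is the counterpart, for the nonviscous system, of the global boundedness condition in \cite{CGS}.
\end{remark}

\begin{remark}
Two questions are left open. First, the improvement is uniform in time for $y$, whereas for $\mu$ and $\xi$ it holds with a finite time exponent. By choosing $a$ small in Corollary~\ref{lebesgue}, we get some $q>6$ for every $s<\infty$, but we do not reach $s=\infty$. Second, the logarithmic potential does not satisfy {\bf (A4)}. The constants in \eqref{par} are not optimal, but our argument needs $\kappa$ to be at least about $a^2/2$. The net gain $a-4\kappa$ is thus limited to about $1/8$, while a gain of $1$ would be needed to reach $\alpha=2$.
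\end{remark}

\end{document}
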